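\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newcommand{\M}{\operatorname{M}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\eps}{\varepsilon}

\title[Symmetric graphs with many defects]{Symmetric graphs with many defects\\ and hexagons with off-axis holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Byun, Ciucu and Lee extended Ciucu's factorization theorem for perfect matchings to symmetric graphs with one boundary vertex removed. We extend it to any number of removed vertices, lying on any faces that meet the symmetry axis. The result is an explicit signed sum of products, with a number of terms independent of the size of the graph.

We prove that this number of terms is optimal once the axis has enough vertices. We also show that the hypothesis on the faces cannot be dropped: after the removal of one interior vertex, the trivial expansion, of exponential length, can be the shortest one.

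As applications, we obtain a semi-factorization formula for lozenge tilings of an arbitrary hexagon with holes symmetric about an arbitrary vertical lattice axis, and an explicit formula for Lai's hexagons with collinear holes at any distance from the symmetry axis.
\end{abstract}

\maketitle

\section{Introduction}

Ciucu's factorization theorem \cite{Ciucu} expresses the number of perfect matchings of a symmetric plane bipartite graph as a power of two times the product of the numbers of perfect matchings of two halves of the graph. Several natural families of regions fail to be symmetric only because their holes have been moved off the axis. Krattenthaler \cite{Kratt} counted domino tilings of Aztec rectangles with collinear holes at any distance from the axis. Lai \cite{Lai} asked for the number of lozenge tilings of certain hexagons whose holes are half a unit from it.

Byun, Ciucu and Lee \cite{BCL} answered Lai's questions, as well as four questions of Propp, using two general results. The first \cite[Theorem 2.1(b)]{BCL} states that the factorization survives the removal of \emph{one} vertex from the \emph{unbounded} face. The second \cite[Theorem 2.2]{BCL} gives a sum of two products for a \emph{symmetric} hexagon whose holes are symmetric about a line \emph{half a unit} from its axis, provided that an auxiliary region can be tiled. They remark that this formula appears to depend essentially on the shape of the boundary and on the size of the offset. In other directions, Ciucu \cite{CiucuNew} extended his theorem to certain non-bipartite graphs, and Byun and Goddard \cite{BG} used the idea of its proof to get a divisibility result for square grids with an interior vacancy.

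In this paper we allow any number $k$ of removed vertices, on any faces that meet the axis (see Theorem \ref{main}). The number of matchings is then a signed sum of $\binom{k}{k_1}$ products, where $k_1$ counts the removed vertices in odd position. The factorization theorems of \cite{Ciucu} and \cite{BCL} are the cases $k=0$ and $k=1$. We deduce a formula for every hexagon and every offset, with no tileability assumption (see Theorem \ref{hex}).

The proof folds the graph along its axis and sorts the superpositions of two matchings by the way their paths pair up the boundary points. This device is not new. It underlies the treatments of the factorization theorem by Kenyon and Wilson \cite{KW} and Fulmek \cite{Fulmek}, and the work of Lam \cite{Lam} and Fraser, Lam and Le \cite{FLL} on double dimers and $\mathrm{SL}_2$-invariants. We use it to trade a sum over the axis vertices for a signed sum over the removed vertices.

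One would like a formula with fewer terms, or one that holds wherever the removed vertices lie. In Section 3 we rule out both among formulas of this form that are valid for all edge weights. For a long enough axis, $\binom{k}{k_1}$ terms are necessary (Theorem \ref{opt}). With $2r+1$ vertices on the axis, a single interior vertex can require $\binom{2r+1}{r}$ terms (Theorem \ref{interior}).

Section 4 returns to the regions of \cite[Problem 28]{Lai}. For holes at distance $d/2$ from the axis, we express the number of tilings as a known product times an explicit $d\times d$ determinant. The case $d=1$ is the one solved in \cite{BCL}.

\section{The general formulas}

For a graph $G$ with weighted edges, $\M(G)$ denotes the sum of the weights of its perfect matchings, the weight of a matching being the product of the weights of its edges. We write $[p]=\{1,\dots,p\}$, and $\sd$ for symmetric difference.

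Let $G$ be a finite plane bipartite graph, with white and black vertices and polygonal edges. We call $G$ \emph{symmetric} if the reflection $v\mapsto v'$ in a horizontal line $\ell$ preserves $G$, its weights and its colors. (The last condition is automatic if $G$ is connected and has a vertex on $\ell$. We do not assume connectedness.) No edge crosses $\ell$, since such an edge would be its own mirror image and would join two vertices of the same color. Let $U$ be the set of vertices on $\ell$, and put $n=|U|$. The \emph{half graph} $H$ is the part of $G$ on or above $\ell$, with the weight of every edge contained in $\ell$ divided by two.

Let $S$ be a set of vertices to be removed from $G$. Deleting a vertex of $\ell$, or a pair $\{v,v'\}$, leaves a symmetric graph, so we assume that $S$ contains neither. The \emph{defects} are the vertices $v$ above $\ell$ with $v\in S$ or $v'\in S$. They form a set $D$ of size $k=|S|$. The elements of $T=U\cup D$ are the \emph{terminals}. We assume that $N=n+k$ is even, as otherwise $G\setminus S$ has an odd number of vertices.

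For $P\subseteq T$, put
\[
Z(P)=\M(H\setminus P)\,\M\bigl(H\setminus(T\setminus P)\bigr).
\]
Thus the terminals in $P$ are withheld from the upper half, and the others from the lower half. For any $S$ we have the \emph{trivial expansion}
\begin{equation}\label{trivial}
\M(G\setminus S)=\sum_{Y\subseteq U}Z\bigl((S\cap D)\cup Y\bigr).
\end{equation}
Indeed, take a perfect matching of $G\setminus S$, and assign each of its edges on $\ell$ to the upper or the lower half, each choice carrying half the weight. Then reflect the lower half upward, and let $Y$ be the set of axis vertices that it covers.

Suppose now that every vertex of $S$ lies on a face of $G$ that meets $\ell$. Then each defect can be joined to $\ell$ by a \emph{tether}: an arc in the upper half-plane that meets $G$ only at the defect and $\ell$ only at its other end. The tethers can be chosen disjoint, because an arc that runs into an earlier tether can follow alongside it to $\ell$. Fix such a choice. Number the terminals $t_1,\dots,t_N$ from left to right, placing each defect at the point where its tether reaches $\ell$.

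Call $t_i$ \emph{odd} or \emph{even} according to the parity of $i$. A set of terminals is \emph{balanced} if it has equally many odd and even elements. Let $k_1$ and $k_0$ be the numbers of odd and even defects. Define
\[
P^*=\{\text{odd white terminals}\}\cup\{\text{even black terminals}\},
\qquad X_0=(S\sd P^*)\cap D .
\]
For $X\subseteq D$, set
\[
G_X^+=H\setminus(P^*\sd X),\qquad G_X^-=H\setminus\bigl(T\setminus(P^*\sd X)\bigr).
\]
Up to reflecting the second one, these are the two halves produced by the cutting rule of \cite{Ciucu}, with each defect deleted from exactly one of them. For $X=\emptyset$ the defects follow the same rule as the axis vertices. In general the defects in $X$ switch sides. For $X=X_0$ they are deleted exactly where $S$ deletes them.

\begin{thm}\label{main}
Let $G$ be a symmetric weighted plane bipartite graph, and let $S$ be as above, with every vertex of $S$ on a face that meets $\ell$. Then
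\begin{equation}\label{mainf}
\M(G\setminus S)=2^{(n-k)/2}\sum_{\substack{X\subseteq D\\ X\ \mathrm{balanced}}}(-1)^{|X\cap X_0|}\,\M(G_X^+)\,\M(G_X^-).
\end{equation}
The sum has $\binom{k}{k_1}$ terms. In particular, if all the defects have the same parity, then
\[
\M(G\setminus S)=2^{(n-k)/2}\,\M(G_\emptyset^+)\,\M(G_\emptyset^-).
\]
\end{thm}

\noindent\emph{Remark $1$.} If $S$ lies on the unbounded face, all tethers can end to the right of $G$, and there are $\binom{k}{\lfloor k/2\rfloor}$ terms. For $k=1$ the defect is then even, so it is deleted from the lower half if it is white and from the upper half if it is black. This is \cite[Theorem 2.1(b)]{BCL}. The last formula in Theorem \ref{main} gives a single product for arbitrarily large $k$: it applies whenever an odd number of axis vertices lies between any two consecutive tethers.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P\subseteq T$. Superimposing a perfect matching of $H\setminus P$ and one of $H\setminus(T\setminus P)$ gives a multiset $\omega$ of edges of $H$, with degree $1$ at each terminal and degree $2$ at every other vertex. The components of any such multiset are doubled edges, even cycles, and paths that join the terminals in pairs. Let $\pi(\omega)$ be the resulting pairing of $T$.

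Conversely, let us count the ways to split a given $\omega$ into two such matchings. A doubled edge splits in one way, and a cycle in two. The edges of a path must alternate, and the edge at an end $t$ belongs to the first matching exactly when $t\notin P$. So a path splits in one way if
\begin{enumerate}
\item[(i)] its ends have opposite colors and $P$ contains both or neither, or
\item[(ii)] its ends have the same color and $P$ contains exactly one,
\end{enumerate}
and otherwise it does not split.

Extended by the tethers, the paths of $\omega$ become disjoint arcs in the closed upper half-plane with ends on $\ell$. Hence $\pi(\omega)$ is noncrossing. The terminals between the two members of a pair are therefore paired among themselves, so every pair consists of an odd and an even terminal. It follows from the definition of $P^*$ that every path satisfies (i) or (ii) when $P=P^*$. For $P=P^*\sd X$, it does so if and only if $X$ contains both of its ends or neither.

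Put $\chi_\pi(X)=1$ if $X$ is a union of pairs of $\pi$, and $\chi_\pi(X)=0$ otherwise. Let $\Phi(\pi)$ be the sum of the weights of all $\omega$ with $\pi(\omega)=\pi$, each multiplied by $2^{\#\text{cycles}}$. We have shown that
\begin{equation}\label{ZX}
Z(P^*\sd X)=\sum_{\pi}\Phi(\pi)\chi_\pi(X)\qquad(X\subseteq T).
\end{equation}
This vanishes unless $X$ is balanced, so the sum in \eqref{mainf} may be extended to all $X\subseteq D$. By \eqref{trivial}, $\M(G\setminus S)=\sum_{Y\subseteq U}Z(P^*\sd(X_0\cup Y))$. It thus suffices to show that, for every pairing $\pi$,
\begin{equation}\label{swap}
\sum_{Y\subseteq U}\chi_\pi(X_0\cup Y)=2^{(n-k)/2}\sum_{X\subseteq D}(-1)^{|X\cap X_0|}\chi_\pi(X).
\end{equation}

Suppose that $\pi$ has $a$ pairs inside $U$ and $b$ pairs inside $D$. Counting the remaining pairs gives $n-2a=k-2b$. If some pair inside $D$ has exactly one element in $X_0$, the left side of \eqref{swap} is $0$. Otherwise it is $2^a$, because $Y$ is determined except on the $a$ pairs inside $U$. The sum on the right equals
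\[
\prod_{e\in\pi,\ e\subseteq D}\bigl(1+(-1)^{|e\cap X_0|}\bigr),
\]
which is $0$ in the first case and $2^b$ in the second. Since $a=b+(n-k)/2$, this proves \eqref{swap}. Finally, the number of balanced subsets of $D$ is $\sum_j\binom{k_1}{j}\binom{k_0}{j}=\binom{k}{k_1}$.
\end{proof}

Defects that lie deeper inside the graph can be handled at a cost that depends on their depth.

\begin{cor}\label{depth}
Let the defects be arbitrary. Join them to points of $\ell\setminus G$ by arcs in the upper half-plane that avoid all other vertices and cross a set $F$ of edges. Then $\M(G\setminus S)$ is a linear combination of at most $2^k10^{|F|}$ products $\M(K)\M(K')$, where $K$ and $K'$ are subgraphs of $H$ with the edges of $F$ deleted. The coefficients are constant multiples of monomials in the weights of $F$.
\end{cor}

\begin{proof}
Sort the matchings by the edges of $F$ and of its mirror image $F'$ that they contain. Delete $F\cup F'$, the endpoints of the chosen edges, and $S$. If $j$ edges of $F$ are used on exactly one side of $\ell$, what remains is a symmetric graph with at most $k+2j$ defects, all on faces that meet $\ell$. Theorem \ref{main} gives at most $2^{k+2j}$ terms for it. The total is at most $2^k(1+1+4+4)^{|F|}$.
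\end{proof}

We turn to lozenge tilings, which are the perfect matchings of the dual graph of a region on the triangular lattice. One family of lattice lines is horizontal, and $\ell$ is now a vertical line through lattice points. Let $\mathcal H$ be any lattice hexagon, with its top side on line $0$ and its bottom side on line $L\geq1$. Sides of length zero are allowed. Let $\mathcal C$ be any set of unit triangles of $\mathcal H$ that is symmetric about $\ell$, and put $R=\mathcal H\setminus\mathcal C$.

A \emph{site} is a horizontal unit lattice segment. We record it by the abscissa $x$ of its midpoint, measured from $\ell$, and the number $y$ of its line. Every site has an up-pointing unit triangle above it and a down-pointing one below it, and their union is a \emph{vertical lozenge}. Fix $W$ much larger than all abscissas in $\mathcal H$. For finite sets $I$ and $J$ of sites on lines $0$ and $L$, let $\Omega(I,J)$ be obtained by removing $\mathcal C$ from the union of
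\begin{itemize}
\item the vertical lozenges at all sites with $0<y<L$ and $|x|\leq W$,
\item the triangles below the sites of $I$ and those above the sites of $J$.
\end{itemize}

From now on, $I$ and $J$ are the sets of sites on the top and bottom sides of $\mathcal H$. Let $I_0=I\cap(-I)$ and $J_0=J\cap(-J)$. The sites of $I\setminus I_0$ lie on one side of $\ell$, and by reflecting we may assume that it is the right side. Let $x_1<\dots<x_p$ be their abscissas. The sites of $J\setminus J_0$ also lie on one side of $\ell$. Let $\bar x_1<\dots<\bar x_q$ be their distances from $\ell$. Let $u_1,\dots,u_n$ be the triangles of $\Omega(I,J)$ bisected by $\ell$, from top to bottom. We assume that $n+p+q$ is even, since otherwise $R$ has an odd number of triangles.

For $A\subseteq[p]$ and $B\subseteq[q]$, consider the triangles to the right of $\ell$ in
\[
\Omega\bigl(I_0\cup\{x_i:i\in A\},\ J_0\cup\{\bar x_j:j\in B\}\bigr).
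\]
To obtain $R^+_{A,B}$, add the down-pointing $u_i$ with $i$ odd and the up-pointing $u_i$ with $i$ even. To obtain $R^-_{A,B}$, add the other $u_i$ instead. In both regions, vertical lozenges on $\ell$ have weight $1/2$. When $\ell$ meets both horizontal sides of $\mathcal H$, these regions are, up to forced lozenges, half hexagons with holes, dented along the top and the bottom.

\begin{thm}\label{hex}
Let $R$ be any hexagon with holes symmetric about $\ell$. Then
\begin{equation}\label{hexf}
\M(R)=2^{(n-p-q)/2}\sum_{A,B}(-1)^{\sigma(A,B)}\,\M(R^+_{A,B})\,\M(R^-_{[p]\setminus A,\,[q]\setminus B}).
\end{equation}
The sum is over all $A\subseteq[p]$ and $B\subseteq[q]$ with $|A|+q-|B|=\lfloor(p+q)/2\rfloor$, and
\[
\sigma(A,B)=\sum_{i\in A}i+
\begin{cases}
\sum_{j\in B}(n+j),&\text{if $J\setminus J_0$ is to the right of $\ell$,}\\[2pt]
\sum_{j\in[q]\setminus B}(n+j+1),&\text{if $J\setminus J_0$ is to the left of $\ell$.}
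\end{cases}
\]
\end{thm}

\noindent\emph{Remark $2$.} Suppose that $\mathcal H$ is symmetric about a vertical line at distance $d/2$ from $\ell$, and that its horizontal sides have length at least $d$. Then $p=q=d$, and \eqref{hexf} reads
\[
\M(R)=2^{n/2-d}\sum_{|A|=|B|}(-1)^{\sum_{i\in A}i+\sum_{j\in B}j}\,\M(R^+_{A,B})\,\M(R^-_{[d]\setminus A,\,[d]\setminus B}).
\]
For $d=1$ both signs are positive. Up to forced lozenges, $R^\pm_{\{1\},\{1\}}$ are then the right parts of $R$ for the two zigzag cuts along $\ell$, and $R^\pm_{\emptyset,\emptyset}$ are the mirror images of the left parts. So we recover \cite[Theorem 2.2]{BCL} without its tileability hypothesis.

\begin{proof}[Proof of Theorem \ref{hex}]
We first show that $\M(R)=\M(\Omega(I,J))$. In a tiling of $\Omega(I,J)$, the non-vertical lozenges form disjoint paths with steps $(x,y)\to(x\pm\frac12,y+1)$. Each path starts at a site of $I$ or of a hole, and ends at a site of $J$ or of a hole, so both of its ends are in $\mathcal H$. The four slanted sides of $\mathcal H$ are level lines of $x+y/2$ or $x-y/2$, and both functions are monotone along a path. Hence the paths stay in $\mathcal H$. The part of $\Omega(I,J)$ outside $\mathcal H$ is a union of vertical lozenges, and these are all forced.

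Let $G$ be the dual graph of $\Omega(I\cup(-I),J\cup(-J))$, rotated $90^\circ$ counterclockwise. It is symmetric, and the dual graph of $\Omega(I,J)$ is $G\setminus S$, where $S$ corresponds to the sites of $(-I)\setminus I$ and $(-J)\setminus J$. The defects are the triangles at $x_1,\dots,x_p$ and $\bar x_1,\dots,\bar x_q$. Draw nested tethers outside the strip $0\leq y\leq L$. The terminals then come in the order
\[
x_p,\dots,x_1,\ u_1,\dots,u_n,\ \bar x_1,\dots,\bar x_q .
\]

Color the down-pointing triangles black if $p$ is even, and white if $p$ is odd. Then $G^+_\emptyset$ retains exactly the $u_i$ prescribed for $R^+$, the $x_i$ with $i$ even, and the $\bar x_j$ with $n+j$ even. So $G_X^+$ and $G_X^-$ are the dual graphs of $R^+_{A,B}$ and $R^-_{[p]\setminus A,[q]\setminus B}$, where
\[
X=\{x_i:\ i\in A\text{ odd, or }i\notin A\text{ even}\}\ \cup\ \{\bar x_j:\ j\in B,\ n+j\text{ odd, or }j\notin B,\ n+j\text{ even}\}.
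\]
The set $X_0$ corresponds to $A=[p]$, with $B=[q]$ in the first case of the definition of $\sigma$ and $B=\emptyset$ in the second. This gives $|X\cap X_0|\equiv\sigma(A,B)\pmod 2$.

Finally, consider the number of elements of $X$ whose index is congruent to $p$ modulo $2$, minus the number of its other elements. This increases by one when an element is added to $A$, and decreases by one when an element is added to $B$. So $X$ is balanced exactly when $|A|+q-|B|$ has the same value as for $X=\emptyset$. As $n\equiv p+q\pmod 2$, that value is $\lfloor p/2\rfloor+|\{j\in[q]:n+j\text{ odd}\}|=\lfloor(p+q)/2\rfloor$. Now \eqref{hexf} follows from Theorem \ref{main}.
\end{proof}

\section{Graphs that need all the terms}

Give the edges of $H$ independent indeterminate weights, and extend them symmetrically to $G$. Let $\lambda(G,S)$ be the least number of terms in an identity
\begin{equation}\label{expansion}
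\M(G\setminus S)=\sum_i c_i\,\M(K_i)\,\M(K_i'),
\end{equation}
where the $c_i$ are complex numbers and $K_i,K_i'$ are induced subgraphs of $H$. The factorization theorems of \cite{Ciucu} and \cite{BCL} are identities of this form, and so are \eqref{trivial} and \eqref{mainf}. The coefficients may depend on $G$ and $S$, and the cut along the axis may change from term to term.

In every monomial of $\M(G\setminus S)$, the total exponent of the edges at a vertex of $H$ is $1$ for a terminal and $2$ for any other vertex. In $\M(K)\M(K')$, this exponent is the number of the graphs $K,K'$ that contain the vertex. Terms of \eqref{expansion} with the wrong exponents must cancel among themselves. So in a shortest identity every term is a multiple of some $Z(P)$.

\begin{thm}\label{opt}
Let $N=n+k\geq2$ be even. Prescribe which of $t_1,\dots,t_N$ are the $k$ defects, the color of each terminal, and the side of $\ell$ from which each defect is removed. Put $\nu=\binom{k}{k_1}$, and suppose that $n\geq k+2\nu-2$. Then there are a connected graph $G$ and a set $S$ with these data, satisfying the hypotheses of Theorem \ref{main}, such that $\lambda(G,S)=\nu$.
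\end{thm}

\begin{thm}\label{interior}
For every $r\geq1$ there are a connected symmetric plane bipartite graph $G$ with $2r+1$ vertices on $\ell$, and a vertex $v$ above $\ell$, such that
\[
\lambda(G,\{v\})=\binom{2r+1}{r}.
\]
This is the number of nonzero terms in the trivial expansion \eqref{trivial}.
\end{thm}

By contrast, $\lambda(G,\{v\})\leq1$ whenever $v$ lies on a face that meets $\ell$.

Both proofs use the triangular array $\Delta_m$. Its vertices are the pairs $(j,i)$ with $0\leq j<m$ and $1\leq i\leq m-j$, and $(j+1,i)$ is adjacent to $(j,i)$ and $(j,i+1)$. Row $j$ is drawn at height $j$, and the even rows are white. For $1\leq i<m$, the \emph{cap at $\{i,i+1\}$} is the following system of disjoint paths:
\[
(0,i),(1,i),(0,i+1);\qquad
(0,s),(1,s),(2,s)\ \ (s<i);\qquad
(0,s),(1,s-1),(2,s-2)\ \ (s>i+1).
\]
It covers rows $0$, $1$ and $2$. It joins $(0,i)$ to $(0,i+1)$, and it joins the other vertices of row $0$, in order, to the bottom row of the copy of $\Delta_{m-2}$ formed by rows $2,\dots,m-1$.

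\begin{proof}[Proof of Theorem \ref{opt}]
Place $\Delta_N$ above $\ell$. Put $t_i$ directly below $(0,i)$: on $\ell$ if it is an axis vertex, and slightly above $\ell$, with a vertical tether, if it is a defect. Join $t_i$ to $(0,i)$ by a vertical path of length $1$ if $t_i$ is black, and of length $2$ if it is white. This defines $H$, and hence $G$ and $S$. Theorem \ref{main} gives $\lambda(G,S)\leq\nu$.

Every noncrossing pairing $\pi$ contains a pair of consecutive terminals. So by stacking caps we obtain disjoint paths that cover $H$ and realize $\pi$. Give their edges weight $1$ and all other edges weight $0$. By \eqref{ZX}, $Z(P^*\sd X)$ becomes $\chi_\pi(X)$.

Suppose that $\M(G\setminus S)=\sum_{X\subseteq T}c_XZ(P^*\sd X)$, with fewer than $\nu$ nonzero coefficients. Comparing with \eqref{mainf}, we get
\begin{equation}\label{test}
\sum_{X\subseteq T}c_X\chi_\pi(X)=2^{(n-k)/2}\sum_{\substack{E\subseteq D\\E\ \mathrm{balanced}}}(-1)^{|E\cap X_0|}\chi_\pi(E)
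\end{equation}
for every noncrossing $\pi$.

We claim that \eqref{test} holds for every pairing of the odd terminals with the even ones, crossing or not. Encode $X\subseteq T$ by the signed monomial
\[
\prod_{i\text{ odd},\ t_i\in X}y_i\ \prod_{j\text{ even},\ t_j\notin X}(-y_j).
\]
This identifies functions of $X$ with multilinear polynomials. The function $\chi_\pi$ becomes $\prod(y_i-y_j)$, the product being over the pairs $\{t_i,t_j\}$ of $\pi$ with $i$ odd. The classical uncrossing relation
\[
(y_a-y_c)(y_b-y_d)=(y_a-y_b)(y_c-y_d)+(y_a-y_d)(y_b-y_c)\qquad(a<b<c<d)
\]
lowers the number of crossings. So every such $\chi_\pi$ is a linear combination of noncrossing ones, which proves the claim.

Start with $\mathcal F=\{X:c_X\neq0\}$ and $U'=U$, and repeat the following step. If some $X\in\mathcal F$ satisfies $\emptyset\neq X\cap U'\neq U'$, choose an odd and an even element of $U'$ of which $X$ contains exactly one. Record this pair, remove it from $U'$, and discard from $\mathcal F$ all sets that contain exactly one of its elements.

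There are at most $\nu-1$ steps. The set $U$ has $N/2-k_1\geq k_0+\nu-1$ odd elements and $N/2-k_0\geq k_1+\nu-1$ even elements. Hence $U'$ contains both parities before each step, which makes the choice possible. At the end, $U'$ still has at least $k_0$ odd and $k_1$ even elements.

From now on, consider only pairings that contain the recorded pairs. The discarded sets contribute $0$ to \eqref{test}. Since $\chi_\pi(X)=\chi_\pi(T\setminus X)$, we may replace each surviving $X$ by its complement if necessary, so that it is disjoint from $U'$. Then $\chi_\pi(X)=\chi_\pi(X\cap D)$. The left side of \eqref{test} thus takes the form $\sum_{E\subseteq D}c'_E\chi_\pi(E)$, with fewer than $\nu$ nonzero coefficients.

Let $E\subseteq D$ be balanced. Complete the recorded pairs by pairing $E$ within itself, $D\setminus E$ with elements of $U'$, and the rest of $U'$ within itself, always odd with even. For this pairing $\chi_\pi(E)=1$, and a subset $E'$ of $D$ has $\chi_\pi(E')\neq0$ only if it is a balanced subset of $E$. Induction on $|E|$ in \eqref{test} gives $c'_E=2^{(n-k)/2}(-1)^{|E\cap X_0|}$. So $c'_E\neq0$ for all $\nu$ balanced sets $E$, a contradiction.
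\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
Let $H_r$ be $\Delta_{2r+1}$, with row $0$ on $\ell$, together with the edges
\[
\{(2j,1),\,(2j+1,2r-2j)\},\qquad 0\leq j<r.
\]
These join the left side of the array to its right side, and we draw them as nested arcs over the apex $v=(2r,1)$. Then $H_r$ is plane and bipartite, and its rows $2,\dots,2r$ form a copy of $H_{r-1}$. Let $G$ be the symmetric graph with half graph $H_r$.

Identify $U$ with $[2r+1]$, ordered cyclically. The outermost new edge provides a cap at $\{2r+1,1\}$, namely
\[
(0,1),(1,2r),(0,2r+1);\qquad (0,s),(1,s-1),(2,s-1)\ \ (2\leq s\leq 2r).
\]
So there is a cap at every pair of cyclically adjacent axis vertices.

All terminals are white, and $H_r$ has $r+1$ more white than black vertices. Since $Z(P)=Z(T\setminus P)$, every nonzero $Z(P)$ is one of the polynomials
\[
z_r(Y)=Z(Y\cup\{v\}),\qquad Y\subseteq U,\quad |Y|=r .
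\]
By \eqref{trivial}, their sum is $\M(G\setminus v)$. It therefore suffices to show that they are linearly independent. We use induction on $r$, starting from the convention $z_0(\emptyset)=1$.

Suppose that $\sum_Yf(Y)z_r(Y)=0$, and let $i,i'$ be cyclically adjacent. Among the edges that meet row $1$, give weight $1$ to those in the cap at $\{i,i'\}$ and weight $0$ to the others. Then $z_r(Y)$ becomes $0$ unless $Y$ contains exactly one of $i,i'$. In that case it becomes $z_{r-1}(Y\setminus\{i,i'\})$, after the remaining axis vertices are relabeled in order. Indeed, deleting the lower end of one of the other paths of the cap has the same effect as deleting its upper end. By induction,
\[
f(Y'\cup\{i\})+f(Y'\cup\{i'\})=0
\]
for every $(r-1)$-subset $Y'$ of $U\setminus\{i,i'\}$. In other words, $f$ changes sign whenever one element moves to a vacant neighboring position on the cycle.

Start from $[r]$. Move $r$ to $2r+1$ in $r+1$ steps, advance each of $r-1,\dots,1$ by one step, and then move $2r+1$ to $1$. We are back at $[r]$ after $2r+1$ moves, so $f([r])=0$. Every $r$-subset can be reached from $[r]$ by such moves, so $f=0$.
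\end{proof}

The linear independence just proved is close in spirit to the results of Morin-Duchesne and Saint-Aubin \cite{MS} on the map from periodic link patterns to spin configurations.

\medskip
\noindent\emph{Remark $3$.} These lower bounds concern identities of the form \eqref{expansion}, valid for all weights. They do not exclude shorter formulas for particular unweighted regions. Nor do they cover formulas in which edges are deleted and the coefficients involve the weights, as in Corollary \ref{depth}. We have not determined the least number of terms when $n<k+2\nu-2$.

\section{Hexagons with collinear holes at any distance from the axis}

For Lai's regions, the separation into two halves can be carried out explicitly, by splitting a matrix of path counts into its even and odd parts.

Let $a,b,r\geq0$ and $d\geq1$ be integers with $h:=b+r\geq1$. Consider the hexagon with sides $a$, $b+2r$, $b$, $a+2r$, $b$, $b+2r$, clockwise from the top. It has $2h$ rows. Let $\ell$ be the vertical line at distance $d/2$ to the left of its axis. Let $R_d$ be obtained by removing $r$ non-overlapping up-pointing triangles of side two, contained in the hexagon and symmetric about $\ell$. Define $m_i$ by requiring the base of the $i$th hole to be $2m_i-1$ rows above the bottom side.

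Let $\widehat R$ be the region with the same holes in the hexagon that is symmetric about $\ell$, has the same $2h$ rows, and has horizontal sides of lengths $a+d$ and $a+d+2r$. The number $\M(\widehat R)$ is given by Ciucu's product formula \cite[Theorem 1.1]{CiucuPP}, which is restated in \cite[Section 4]{BCL}. We determine the ratio $\M(R_d)/\M(\widehat R)$.

Put $\alpha=(a+d-1)/2$ and $\rho=\alpha+r$, and let $\eps\in\{0,\frac12\}$ be the fractional part of $\alpha$. The top sites of $\widehat R$ are $-\alpha,\dots,\alpha$, and its bottom sites are $-\rho,\dots,\rho$. The $m_i$ are distinct, lie in $\eps+\mathbb Z$, and satisfy $0<m_i<h$. Below, $\xi,\eta,\kappa,\mu$ range over $\eps+\mathbb Z$, and all sums and products run in steps of one. Define
\begin{align*}
u(\xi,\kappa)&=\frac{(-1)^{\rho-\kappa}\,(\kappa+\eps-1)!\,(\kappa+h+\alpha)!}{(\kappa+\xi)!\,(\kappa-\xi)!\,(\rho-\kappa)!\,(\kappa+h+\eps-1)!}\ \prod_{i=1}^r(\kappa+m_i),\\
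v(\eta,\mu)&=\binom{2\mu}{\mu+\eta}\frac{(-1)^{\alpha-\mu}\,(\mu+h+\rho)!\,(\mu+h-\eps)!}{(2\mu+2h)!\,(\mu-\eps)!\,(\alpha-\mu)!}\ \prod_{i=1}^r\frac1{\mu+h-m_i},
\end{align*}
and
\begin{equation}\label{Q}
Q(\xi,\eta)=\sum_{\kappa=|\xi|}^{\rho}\sum_{\mu=|\eta|}^{\alpha}u(\xi,\kappa)\,v(\eta,\mu)\,\frac{|\xi|+\sgn(\xi)\,\eta\,\theta}{\kappa+\mu+h},
\qquad
\theta=\begin{cases}(\mu+h)/\mu,&\eps=\frac12,\\ \kappa/(\kappa+h),&\eps=0.\end{cases}
\end{equation}
When $\xi=0$, only the terms with $\kappa=0$ are kept, and the undefined product $(\kappa+\eps-1)!\,(|\xi|+\sgn(\xi)\eta\theta)$ is read as $1$.

\begin{thm}\label{collinear}
For every $d\geq1$,
\[
\M(R_d)=\M(\widehat R)\,\Bigl|\det_{0\leq i,j<d}Q(i-\rho,\,j-\alpha)\Bigr|.
\]
\end{thm}

\noindent\emph{Remark $4$.} The order of the determinant is $d$, however many holes there are, and each entry has at most $d^2$ terms. For $d=1$ there is a single term, and we recover a product formula for the regions of \cite[Problem 28]{Lai}, first enumerated in \cite{BCL}.

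\begin{proof}
As in the proof of Theorem \ref{hex}, tilings correspond to families of nonintersecting paths with downward steps $\pm\frac12$. The paths start at the top sites and at the two sites $\pm\frac12$ on the base of each hole, and they end at the bottom sites. They stay inside the hexagon automatically. They also avoid the holes, since a path entering a hole would run into one of its two starting sites.

The paths keep their order from row to row, and each hole inserts two new paths in adjacent positions. So all families induce permutations of the same sign. Let $\Gamma$ be the matrix that counts paths from the starting sites of $\widehat R$ (rows) to its bottom sites (columns). By the Lindstr\"om--Gessel--Viennot theorem \cite{Lind,GV}, $\M(\widehat R)=|\det\Gamma|$. Likewise, $\M(R_d)$ is the absolute value of the minor obtained by deleting the $d$ leftmost top sites and the $d$ leftmost bottom sites. By Jacobi's complementary minor identity, it suffices to prove that $\Gamma$ is invertible and that $(\Gamma^{-1})_{\xi,\eta}=Q(\xi,\eta)$ for every bottom site $\xi$ and top site $\eta$.

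Put $w=z^{1/2}+z^{-1/2}$. The number of $s$-step paths from $x$ to $\xi$ is the coefficient of $z^\xi$ in $z^xw^s$. Given a vector $c=(c_\xi)_{|\xi|\leq\rho}$, let $\Lambda$ be the linear functional with $\Lambda(z^\xi)=c_\xi$ for $|\xi|\leq\rho$ and $\Lambda(z^\xi)=0$ otherwise. Set
\begin{align*}
F_+(m)&=\sum_\xi c_\xi\binom{2m}{m+\xi}=\Lambda(w^{2m}),\\
F_-(m)&=\sum_\xi\xi\,c_\xi\binom{2m}{m+\xi}=m\,\Lambda\bigl((z^{1/2}-z^{-1/2})w^{2m-1}\bigr).
\end{align*}
The vector $\Gamma c$ is the unit vector at $\eta$ exactly when $\Lambda(z^{\pm1/2}w^{2m_i-1})=0$ for all $i$ and $\Lambda(z^xw^{2h})=\delta_{x,\eta}$ for $|x|\leq\alpha$. These conditions imply
\begin{equation}\label{data}
F_\pm(m_i)=0,\qquad F_+(h+\mu)=\binom{2\mu}{\mu+\eta},\qquad F_-(h+\mu)=\frac{(h+\mu)\eta}{\mu}\binom{2\mu}{\mu+\eta},
\end{equation}
where $\eps\leq\mu\leq\alpha$ for $F_+$ and $1-\eps\leq\mu\leq\alpha$ for $F_-$.

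Both $F_+$ and $F_-$ have the form $\sum_{\xi=e}^\rho g_\xi\binom{2m}{m+\xi}$. For $F_+$ we have $e=\eps$ and $g_\xi=c_\xi+c_{-\xi}$, except that $g_0=c_0$. For $F_-$ we have $e=1-\eps$ and $g_\xi=\xi(c_\xi-c_{-\xi})$. For $m\geq e$, such a sum equals
\begin{equation}\label{poly}
\frac{(2m)!}{(m+\rho)!\,(m-e)!}\,f(m),\qquad\text{where}\quad f=\sum_{\xi=e}^{\rho}g_\xi b_\xi,\quad b_\xi(m)=\prod_{t=e}^{\xi-1}(m-t)\prod_{t=\xi+1}^{\rho}(m+t).
\end{equation}
The polynomial $f$ has degree at most $\rho-e$. If $e=0$, then $g_0=f(0)/\rho!$. For $\xi>0$ we claim that
\begin{equation}\label{extract}
g_\xi=2\xi\sum_{\kappa=\xi}^{\rho}\frac{(-1)^{\kappa-e}(\kappa+e-1)!}{(\kappa+\xi)!\,(\kappa-\xi)!\,(\rho-\kappa)!}\,f(-\kappa).
\end{equation}
Indeed, the right side is $-2\xi$ times the sum of the residues at $m=-\xi,\dots,-\rho$ of
\[
\frac{f(m)}{\prod_{t=e}^{\xi}(m-t)\prod_{t=\xi}^{\rho}(m+t)} .
\]
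Take $f=b_\zeta$. If $\zeta<\xi$, this function has no poles at those points. If $\zeta>\xi$, it has degree $-2$ and all its poles are among those points, so the residues sum to zero. If $\zeta=\xi$, it equals $1/(m^2-\xi^2)$. This proves \eqref{extract}.

If $\Gamma c=0$, then in both cases $f$ vanishes at the $\rho-e+1$ distinct points $m_1,\dots,m_r$, $h+e,\dots,h+\alpha$. So $f=0$, and hence $c=0$. Thus $\Gamma$ is invertible.

Now let $c$ be column $\eta$ of $\Gamma^{-1}$. Lagrange interpolation at the same points, with $f(m_i)=0$, gives
\[
f(-\kappa)=(-1)^{\rho-e}\sum_{\mu=e}^{\alpha}\frac{(-1)^{\alpha-\mu}\,(\kappa+h+\alpha)!\ f(h+\mu)}{(\kappa+h+e-1)!\,(\mu-e)!\,(\alpha-\mu)!\,(\kappa+\mu+h)}\ \prod_{i=1}^r\frac{\kappa+m_i}{\mu+h-m_i}.
\]
Insert the values of $f(h+\mu)$ given by \eqref{data} and \eqref{poly}, and substitute into \eqref{extract}. For $F_+$ and $\xi>0$ the result is
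\[
c_\xi+c_{-\xi}=2\xi\sum_{\kappa=\xi}^{\rho}\sum_{\mu=|\eta|}^{\alpha}\frac{u(\xi,\kappa)\,v(\eta,\mu)}{\kappa+\mu+h}.
\]
For $F_-$, each term acquires the factor $(h+\mu)\eta/\mu$ from \eqref{data}. When $\eps=0$, the change from $e=0$ to $e=1$ contributes the further factor $\kappa\mu/((\kappa+h)(\mu+h))$. In both cases the total factor is $\eta\theta$, so
\[
c_\xi-c_{-\xi}=2\sum_{\kappa=\xi}^{\rho}\sum_{\mu=|\eta|}^{\alpha}\frac{u(\xi,\kappa)\,v(\eta,\mu)\,\eta\theta}{\kappa+\mu+h}.
\]
Adding and subtracting gives $c_{\pm\xi}=Q(\pm\xi,\eta)$. Finally, $c_0=f(0)/\rho!$ gives the stated value of $Q(0,\eta)$.
\end{proof}

\end{document}
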